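\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathfrak L}
\newcommand{\F}{\mathfrak F}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\zm}{\zeta_-}
\newcommand{\zp}{\zeta_+}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Conf}{\operatorname{Conf}}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the limit to the elliptic tail kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenca, Gorin and Olshanski showed that near the origin the $q$--$zw$ measures converge to a determinantal process whose kernel is built from theta functions. We give a short proof which uses no transformation or connection formula for ${}_2\phi_1$: the two theta functions come from two poles of an infinite product. The proof covers all admissible parameters and gives an exponential rate of convergence. We also derive the projection property of the limit kernel from one application of the residue theorem.
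\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

This note is about the behavior of certain random point configurations near their accumulation point. For the $z$--measures of asymptotic representation theory, this behavior is governed by a stationary determinantal process with a trigonometric kernel, see \cite{BO}. In \cite{GO}, Gorin and Olshanski constructed determinantal processes on a two-sided $q$-lattice, now called the \emph{$q$--$zw$ measures}, and computed their correlation kernel in terms of the function ${}_2\phi_1$. Cuenca, Gorin and Olshanski \cite{CGO} then found the corresponding tail process and named its kernel the \emph{elliptic tail kernel}. The theorems below are theirs, except for the rate of convergence. Our purpose is to simplify the proofs.

\subsection{The setting}

Fix $q\in(0,1)$ and $\zm<0<\zp$, and let
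$$
\L:=\zm q^{\Z}\sqcup\zp q^{\Z}.
$$
The space $\Conf(\L)=\{0,1\}^{\L}$ of subsets of $\L$ is compact in the product topology. A probability measure on it is \emph{determinantal} with kernel $K$ if, for distinct $x_1,\dots,x_n\in\L$, the random subset contains all the $x_i$ with probability $\det[K(x_i,x_j)]$. The $q$--$zw$ measure $M^{\al,\be,\ga,\de}$ is the determinantal measure with the kernel $K^{\al,\be,\ga,\de}$ recalled in \eqref{basic}. To magnify a neighborhood of the origin, one sets $(T^{-N}M)(A):=M(q^NA)$ for Borel sets $A\subset\Conf(\L)$.

\subsection{Summary of results}

\subsubsection{The tail limit}

The main result is \cite[Thms.~1.1 and 4.1]{CGO}.

\begin{theorem}[see Theorem \ref{thm:limit} below]\label{thm1}
For every admissible quadruple $(\al,\be,\ga,\de)$, the measures $T^{-N}M^{\al,\be,\ga,\de}$ converge weakly, as $N\to+\infty$, to a probability measure $M^{\ga,\de}$ that does not depend on $\al,\be$. The limit is determinantal, with the kernel $K^{\ga,\de}$ defined in \eqref{tail}.
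\end{theorem}

The only earlier proof we know is the one in \cite{CGO}. It applies Heine's transformation, then Watson's connection formula \cite{W}, and then follows the resulting sums of ${}_2\phi_1$ series through the limit. The case $\ga=\de$ is set aside there, with an indication of how it can be treated.

We work instead with Laurent coefficients. Up to a weight, the kernel is made of two functions of the form $\sum_n c_n q^{n(n+1)/2}(-x)^{-n}$, where $c_n$ is essentially the $n$th coefficient of an explicit infinite product. The nonzero poles of this product closest to the origin are $\ga$ and $\de$, so that $c_n\approx A\ga^{-n}+B\de^{-n}$. Jacobi's triple product identity turns these two geometric progressions into two theta functions, and a $2\times2$ determinant gives the constant. No $q$-series identities are needed beyond the triple product and the $q$-binomial theorem.

Each of these devices is classical. Reading coefficient asymptotics off the nearest poles is Darboux's method \cite[Sec.~8.4]{Sz}. Removing the Gaussian factor from the coefficients is the $q$-Borel transform, which C.~Zhang \cite{Z} and Morita \cite{Mo} combined with residues to obtain connection formulas. Theta functions as scaling limits of Gaussian series appear in \cite{RZ}. Lemma \ref{lem:laurent} is equivalent, through Heine's transformation, to a known generating function of the Al-Salam--Chihara polynomials \cite[Sec.~3.8]{KS}, and Proposition \ref{prop:theta} plays the role of the leading term of Watson's formula. We prove both directly.

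\subsubsection{The projection property}

We also reprove \cite[Thm.~1.3]{CGO}.

\begin{theorem}[see Theorem \ref{thm:projection} below]\label{thm2}
For every admissible pair $(\ga,\de)$, the kernel $K^{\ga,\de}$ is the matrix of an orthogonal projection in $\ell^2(\L)$.
\end{theorem}

In \cite{CGO} this is obtained by computing a $2\times2$ Fourier transform, with the help of Ramanujan's ${}_1\psi_1$ sum and several elliptic identities. We evaluate the square of the kernel by residues, in the spirit of the theory of discrete integrable operators \cite{B}.

\subsection{Organization of the article}

Section \ref{sec:kernels} contains the definitions. Theorem \ref{thm1} is proved in Section \ref{sec:limit} and Theorem \ref{thm2} in Section \ref{sec:projection}; these two sections are independent of each other.

\section{The basic hypergeometric kernel and the elliptic tail kernel}\label{sec:kernels}

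\subsection{Notation}

We omit the base $q$ and write
$$
(a)_n:=\prod_{i=0}^{n-1}(1-aq^i)\quad(0\le n\le\infty),\qquad \theta(z):=(z)_\infty(q/z)_\infty .
$$
Several arguments separated by commas denote a product. The function $\theta$ is holomorphic on $\C^*$, its zeros are the points of $q^\Z$, and they are simple. With $\binom n2=n(n-1)/2$ for all $n\in\Z$, the definition gives
\begin{equation}\label{quasi}
\theta(q^nz)=q^{-\binom n2}(-z)^{-n}\theta(z),\qquad \theta(1/z)=-\theta(z)/z .
\end{equation}
We take from \cite[Secs.~1.3 and 1.6]{GR} the $q$-binomial theorem, together with its limit case due to Euler,
\begin{equation}\label{qbin}
\sum_{n\ge0}\frac{(a)_n}{(q)_n}t^n=\frac{(at)_\infty}{(t)_\infty}\quad(|t|<1),\qquad
\sum_{n\ge0}\frac{q^{\binom n2}(-t)^n}{(q)_n}=(t)_\infty ,
\end{equation}
and the triple product identity
\begin{equation}\label{triple}
\sum_{n\in\Z}q^{\binom{n+1}2}(-z)^{-n}=(q)_\infty\,\theta(z).
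\end{equation}

\begin{definition}
A pair $(\ga,\de)$ is \emph{admissible} if either $\de=\overline\ga\notin\R$, or $\ga$ and $\de$ lie in one open interval between consecutive points of $\zp^{-1}q^\Z$ or of $\zm^{-1}q^\Z$. A quadruple $(\al,\be,\ga,\de)$ is \emph{admissible} if $(\al,\be)$ and $(\ga,\de)$ are admissible and $\al\be<q^2\ga\de$.
\end{definition}

Throughout, we put
$$
s:=\frac{\al\be}{\ga\de},\qquad
\Lambda:=\max\left(\Big|\frac\ga\de\Big|,\Big|\frac\de\ga\Big|\right),\qquad
\Pi:=\left(\frac\al\ga,\frac\al\de,\frac\be\ga,\frac\be\de\right)_\infty,
$$
$$
w(x):=\frac{|x|}{\theta(\ga x,\de x)},\qquad
C_0:=\frac{\theta(\ga\zm,\ga\zp,\de\zm,\de\zp)}{\zp\,\theta(\zm/\zp,\ga\de\zm\zp)}.
$$
Admissibility implies that $\ga\de>0$, $0<s<q^2$ and $q\Lambda<1$, and that $w(x)$ and $(\al x,\be x)_\infty$ are positive on $\L$. Also $\Pi\ne0$, because $|\al/\ga|^2=s\,|\al/\be|\,|\de/\ga|<1$, and likewise for the other three ratios.

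\subsection{The basic hypergeometric kernel}

For $|z|<1$ let
\begin{equation}\label{Phi}
\Phi(a,b;c;z):=(c,z)_\infty\cdot{}_2\phi_1(a,b;c\mid z)
=(z)_\infty\sum_{m\ge0}(a)_m\,z^m\,\frac{(b)_m}{(q)_m}\,(cq^m)_\infty .
\end{equation}
This extends to an entire function of $a,b,c,z$, as will be seen in \eqref{double}. For $r=0,1$ set
$$
f_r(x):=(-x)^{1-r}\,\Phi\left(\frac{\al q^{r-1}}\de,\frac q{\be x};\frac{q^r}{\de x};\frac{\be q^{r-1}}\ga\right),\qquad
\F_r(x):=\frac{\sqrt{w(x)(\al x,\be x)_\infty}}{(sq^{2r-2})_\infty}\,f_r(x).
$$
The kernel of $M^{\al,\be,\ga,\de}$, found in \cite[Thm.~5.2]{GO} and taken here with the sign as corrected in \cite[Sec.~2]{CGO}, is
\begin{equation}\label{basic}
K^{\al,\be,\ga,\de}(x,y):=\frac{C_0\,(s,s/q)_\infty}{\Pi\,(q)_\infty^2}\cdot\frac{\F_1(x)\F_0(y)-\F_0(x)\F_1(y)}{x-y},\qquad x,y\in\L .
\end{equation}
On the diagonal it is defined by L'H\^opital's rule.

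\subsection{The elliptic tail kernel}

For $x,y\in\L$ let
\begin{equation}\label{tail}
K^{\ga,\de}(x,y):=\sqrt{w(x)w(y)}\;L(x,y),\qquad
L(x,y):=C\cdot\frac{\theta(\de x)\theta(\ga y)-\theta(\ga x)\theta(\de y)}{x-y},
\end{equation}
where
$$
C:=\frac{C_0\,(\de-\ga)}{\ga\de\,(\ga/\de,\de/\ga,q,q)_\infty}=\frac{C_0}{\ga\,(q)^2_\infty\,\theta(\de/\ga)} .
$$
The singularities of $L$ at $x=y$ and at $\de=\ga$ are removable, and this defines the kernel there. Thus $L$ is holomorphic in $(x,y,\de)$ for $x,y\in\C^*$ and $\de$ near any admissible value.

\section{Limit to the elliptic tail kernel}\label{sec:limit}

\subsection{Laurent coefficients}

In this subsection $\al,\be,\ga,\de$ are arbitrary nonzero complex numbers. For $r=0,1$ and small $t\neq0$, expand
\begin{equation}\label{G}
G_r(t):=t^{r-1}\,\frac{\big(\al q^{r-1}t/(\ga\de),\ \be q^{r-1}t/(\ga\de)\big)_\infty}{(t/\ga,\ t/\de)_\infty}=\sum_{n\ge r-1}g_{r,n}\,t^n .
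\end{equation}

\begin{lemma}\label{lem:laurent}
For all $x\in\C^*$,
$$
f_r(x)=\sum_{n\ge r-1}(sq^{n+r-1})_\infty\;g_{r,n}\;q^{\binom{n+1}2}(-x)^{-n}.
$$
\end{lemma}

\begin{proof}
By \eqref{qbin},
$$
\frac{(b)_m}{(q)_m}=\sum_{j+l=m}\frac{q^{\binom j2}(-b)^j}{(q)_j(q)_l},\qquad
(cq^m)_\infty=\sum_{i\ge0}\frac{q^{\binom i2+im}(-c)^i}{(q)_i}.
$$
Insert these into \eqref{Phi} and write $(a)_m=(a)_j(aq^j)_l$. The triple series converges absolutely for $|z|<1$, and the sum over $l$ is $\sum_l(aq^j)_l(zq^i)^l/(q)_l=(azq^{i+j})_\infty/(zq^i)_\infty$. Hence
\begin{equation}\label{double}
\Phi(a,b;c;z)=\sum_{i,j\ge0}q^{\binom{i+j}2}\,(azq^{i+j})_\infty\;\frac{(z)_i}{(q)_i}(-c)^i\;\frac{(a)_j}{(q)_j}(-bz)^j .
\end{equation}
The Gaussian factor makes the right-hand side entire, so \eqref{double} holds for all $z$.

In the case of $f_r$ we have $c=q^r/(\de x)$, $bz=q^r/(\ga x)$ and $az=sq^{2r-2}$. Collect the terms with $i+j=n+1-r$. By \eqref{qbin}, the sum of $\frac{(z)_i(a)_j}{(q)_i(q)_j}\de^{-i}\ga^{-j}$ over these terms is the coefficient of $t^{n+1-r}$ in $(zt/\de,at/\ga)_\infty/(t/\de,t/\ga)_\infty=t^{1-r}G_r(t)$, which is $g_{r,n}$. The remaining factors are as stated.
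\end{proof}

For $\ga/\de\notin q^\Z$, let $A_r/(1-t/\ga)$ and $B_r/(1-t/\de)$ be the principal parts of $G_r$ at $\ga$ and $\de$. From \eqref{G},
\begin{equation}\label{AB}
A_1=\frac{(\al/\de,\be/\de)_\infty}{(q,\ga/\de)_\infty},\qquad
B_1=\frac{(\al/\ga,\be/\ga)_\infty}{(q,\de/\ga)_\infty},\qquad
A_0=p(\ga)A_1,\qquad B_0=p(\de)B_1,
\end{equation}
where
$$
p(t):=\frac{G_0(t)}{G_1(t)}=\frac1t-\frac{\al+\be}{q\ga\de}+\frac{st}{q^2\ga\de}.
$$

\begin{proposition}\label{prop:theta}
Suppose that $\ga\ne\de$ and $\max(|\ga|,|\de|)<R<q^{-1}\min(|\ga|,|\de|)$. Then
$$
f_r(x)=(q)_\infty\big(A_r\,\theta(\ga x)+B_r\,\theta(\de x)\big)+O\big(\theta(-R|x|)\big),
$$
uniformly in $x\in\C^*$ and locally uniformly in the parameters.
\end{proposition}

\begin{proof}
After its principal parts at $\ga$ and $\de$ are subtracted, $G_r$ is holomorphic for $0<|t|\le R$. Cauchy's estimate gives
$$
g_{r,n}=A_r\ga^{-n}+B_r\de^{-n}+O(R^{-n}),\qquad n\ge0 .
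$$
Multiplication by $(sq^{n+r-1})_\infty=1+O(q^n)$ preserves this formula, since $qR<|\ga|,|\de|$. The formula also holds for $n<0$, with $g_{r,n}:=0$ for $n<r-1$, since $|\ga|,|\de|<R$. Substitute it into Lemma \ref{lem:laurent} and sum each of the three terms over $n\in\Z$ by \eqref{triple}.
\end{proof}

\subsection{The limit transition}

\begin{theorem}\label{thm:limit}
Let $(\al,\be,\ga,\de)$ be admissible and let $q\Lambda<\rho<1$. For all $x,y\in\L$,
$$
(\sgn x\,\sgn y)^N\,K^{\al,\be,\ga,\de}(q^Nx,q^Ny)=K^{\ga,\de}(x,y)+O(\rho^N),\qquad N\to+\infty .
$$
\end{theorem}

\begin{proof}
\emph{\textbf{Step 1.}} We remove the weight. Put $f_{r,N}(x):=q^{\binom N2}(-x)^Nf_r(q^Nx)$ and
$$
L_N(x,y):=D\,(\ga\de)^N\,\frac{f_{1,N}(x)f_{0,N}(y)-f_{0,N}(x)f_{1,N}(y)}{x-y},\qquad
D:=\frac{C_0}{(1-s/q^2)\,\Pi\,(q)_\infty^2}.
$$
By \eqref{quasi}, $w(q^Nx)=q^{N+2\binom N2}(\ga\de x^2)^Nw(x)$, while the factors $(\al q^Nx,\be q^Nx)_\infty$ are $1+O(q^N)$. So \eqref{basic} becomes
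$$
(\sgn x\,\sgn y)^N\,K^{\al,\be,\ga,\de}(q^Nx,q^Ny)=\big(1+O(q^N)\big)\sqrt{w(x)w(y)}\;L_N(x,y),
$$
and it is enough to show that $L_N=L+O(\rho^N)$.

\emph{\textbf{Step 2.}} Suppose that $x\ne y$ and $\ga\ne\de$. As $q\Lambda<\rho$, we can choose $R$ with
\begin{equation}\label{R}
\rho^{-1}\max(|\ga|,|\de|)<R<q^{-1}\min(|\ga|,|\de|).
\end{equation}
Proposition \ref{prop:theta} and \eqref{quasi} give
$$
f_{r,N}(x)=(q)_\infty\big(A_r\ga^{-N}\theta(\ga x)+B_r\de^{-N}\theta(\de x)\big)+O(R^{-N}).
$$
In the numerator of $L_N$, the terms with $\ga^{-2N}$ and $\de^{-2N}$ cancel by antisymmetry. The terms involving a remainder contribute $O\big((\max(|\ga|,|\de|)/R)^N\big)$. Therefore
$$
L_N(x,y)=D\,(q)_\infty^2\,(A_0B_1-A_1B_0)\,\frac{\theta(\de x)\theta(\ga y)-\theta(\ga x)\theta(\de y)}{x-y}+O(\rho^N).
$$
By \eqref{AB},
$$
(q)_\infty^2(A_0B_1-A_1B_0)=\frac{\Pi\cdot(p(\ga)-p(\de))}{(\ga/\de,\de/\ga)_\infty}
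=\frac{\Pi\cdot(1-s/q^2)(\de-\ga)}{\ga\de\,(\ga/\de,\de/\ga)_\infty}=\frac CD ,
$$
so the main term is $L(x,y)$.

\emph{\textbf{Step 3.}} Now allow $x=y$ or $\ga=\de$. As in \cite{CGO}, we use Cauchy's formula. Choose $R$ as in \eqref{R}, and regard $L_N-L$ as a holomorphic function of variables $(y',\de')$ near $(y,\de)$, in a neighborhood independent of $N$. For small $\varepsilon>0$, on the torus $|y'-y|=|\de'-\de|=\varepsilon$ we have $y'\ne x$ and $\de'\ne\ga$, and \eqref{R} still holds. Step 2 used nothing else, so $L_N-L=O(\rho^N)$ uniformly on the torus. The value at the center is the average over the torus and obeys the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Under $T^{-N}M^{\al,\be,\ga,\de}$, the random subset contains distinct points $x_1,\dots,x_n$ with probability $\det[K^{\al,\be,\ga,\de}(q^Nx_i,q^Nx_j)]$. The signs in Theorem \ref{thm:limit} do not change this determinant, so it tends to $\det[K^{\ga,\de}(x_i,x_j)]$. The indicators of these events span a dense subalgebra of the continuous functions on the compact space $\Conf(\L)$. Hence the measures converge weakly to a probability measure with the stated correlation functions.
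\end{proof}

\section{The projection property}\label{sec:projection}

\begin{theorem}\label{thm:projection}
For an admissible pair $(\ga,\de)$, the matrix $K^{\ga,\de}$ defines a bounded operator $K$ in $\ell^2(\L)$, and $K=K^*=K^2$.
\end{theorem}

\begin{proof}
We will prove that
\begin{equation}\label{repr}
\sum_{z\in\L}L(x,z)\,w(z)\,L(z,y)=L(x,y),\qquad x,y\in\L .
\end{equation}
This suffices. Indeed, $L$ is invariant under $x\leftrightarrow y$ and under $\ga\leftrightarrow\de$, and complex conjugation fixes or swaps $\ga$ and $\de$, so $K^{\ga,\de}$ is real and symmetric. Then \eqref{repr} gives $\|Kv\|^2=(Kv,v)\le\|Kv\|\,\|v\|$ for finitely supported $v$. Thus $K$ is bounded, self-adjoint and idempotent.

In Steps 1 and 2, $\de\ne\ga$ is any complex number close to an admissible value, $y\in\L$, and $x\in\C^*\setminus\L$.

\emph{\textbf{Step 1.}} For $\sigma\in\{\ga,\de\}$ define
$$
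h_\sigma(z):=-\frac{\sigma\zp\,(q)_\infty^2\,\theta(\zm/\zp)}{\theta(\sigma\zm,\sigma\zp)}\cdot
\frac{\theta\big(\sigma z,\ z/(\sigma\zm\zp)\big)}{\theta(z/\zm,\ z/\zp)} .
$$
By \eqref{quasi}, $h_\sigma(qz)=h_\sigma(z)$. Using \eqref{quasi} and $\theta'(1)=-(q)_\infty^2$, one finds the residue $\pm\zeta_\pm$ at $\zeta_\pm$. So the poles of $h_\sigma$ are the points $z\in\L$, they are simple, and the residue at $z$ is $|z|$. The difference $h_\de-h_\ga$ is $q$-periodic and has no poles, hence is constant. Evaluating it at the zero $1/\ga$ of $h_\ga$, we get
\begin{equation}\label{hh}
h_\de-h_\ga\equiv h_\de(1/\ga)=\frac{\ga\,(q)_\infty^2\,\theta(\de/\ga)}{C_0}=\frac1C .
\end{equation}

\emph{\textbf{Step 2.}} The function $u_\sigma(z):=h_\sigma(z)L(z,y)/\theta(\sigma z)$ has no poles in $\C^*\setminus\L$. The ratio $\theta(\ga z)/\theta(\de z)$ is multiplied by $\de/\ga$ when $z\mapsto qz$. Consequently, if $z=z_0q^n$ and $z_0$ stays in a compact subset of $\C^*$ on which $\theta(\ga z_0,\de z_0)\neq0$, then
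\begin{equation}\label{decay}
\frac{z\,L(z,y)}{\theta(\sigma z)(x-z)}=O\left(\frac{|z|\,\Lambda^{|n|}}{(1+|z|)^2}\right)=O\big((q\Lambda)^{|n|}\big),\qquad |n|\to\infty .
\end{equation}
For generic $\tau>0$, the function $h_\sigma$ is bounded on the union of the circles $|z|=\tau q^n$. By \eqref{decay}, the integrals of $u_\sigma(z)\,dz/(x-z)$ over these circles tend to $0$ as $n\to\pm\infty$. The residue theorem yields the absolutely convergent expansion
$$
u_\sigma(x)=\sum_{z\in\L}\frac{|z|\,L(z,y)}{\theta(\sigma z)(x-z)} .
$$
On the other hand, by \eqref{tail},
$$
L(x,z)\,w(z)=\frac{C\,|z|}{x-z}\left(\frac{\theta(\de x)}{\theta(\de z)}-\frac{\theta(\ga x)}{\theta(\ga z)}\right),\qquad z\in\L .
$$
So the left-hand side of \eqref{repr} equals
$$
C\big(\theta(\de x)u_\de(x)-\theta(\ga x)u_\ga(x)\big)=C\big(h_\de(x)-h_\ga(x)\big)L(x,y),
$$
which is $L(x,y)$ by \eqref{hh}.

\emph{\textbf{Step 3.}} Finally, let $x\in\L$ and let $(\ga,\de)$ be admissible, possibly with $\ga=\de$. All terms of \eqref{repr} are holomorphic in $(x',\de')$ on a common bidisc centered at $(x,\de)$. On a small torus around the center, the identity holds by Step 2 and the series converges uniformly by \eqref{decay}. Averaging over the torus gives \eqref{repr}.
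\end{proof}

\end{document}
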